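\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{abs}[section]
\renewcommand{\theabs}{(\thesection.\arabic{abs})}
\newcommand{\Abs}[1]{\par\medskip\refstepcounter{abs}{\bf\theabs\ #1}\ }
\newcommand{\Pf}{\par{\bf Proof.}\ }
\newcommand{\QED}{\hfill$\sharp$\par}
\newcommand{\absb}{\par$\bullet$\ }
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Preg}[1]{\mathcal P_{#1}^{p\text{-reg}}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\lb}{\lambda}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}\Large\bf
On minimal degrees of modular representations\\ of the symmetric group
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
For every $k\geq 4$ we classify the irreducible modular representations of
the symmetric group on $n$ letters of degree at most $n^k$, for $n$ beyond an
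explicit bound, and we find the exact value of $n$ from which on only the
generic ones occur. This rests on a lower degree bound which holds for all
levels, does not depend on the characteristic, and is attained in every
characteristic. We also determine the exact minimal degree among the
representations of level at least $m$, for all primes and all
$m\leq\frac n2-1$, once $n$ exceeds an absolute constant.
\end{abstract}

\section{Introduction}

The degrees of the irreducible representations of the symmetric group $\cS_n$
in prime characteristic $p$ are unknown in general, so that applications
depend on lower bounds and on lists of the small ones. J.~M\"uller \cite{Mul}
has classified those of degree at most $n^3$. Our purpose is to replace the
exponent $3$ by an arbitrary one, which is done in \ref{class}, and to solve
the underlying problem of finding the minimal degrees, which is done in
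\ref{exact}.

For a $p$-regular partition $\mu=[\mu_1,\ov\mu]$ of $n$, with tail
$\ov\mu=[\mu_2,\mu_3,\ldots]$, let $d^\mu$ be the degree of the irreducible
module $D^\mu$, and let $D^{\mu^M}\cong D^\mu\otimes\mathrm{sgn}$. We call
$$ \ell(\mu):=\min\{n-\mu_1,\,n-\mu^M_1\} $$
the \emph{level} of $\mu$; this is the level of \cite{KLT}, taken up to sign.

\absb
In characteristic zero the minimal degrees were found by R.~Rasala \cite{Ras}.
In characteristic $p$, G.~James \cite{JamMin} proved that
$d^\mu\sim\binom nm d^{\ov\mu}$ for $\mu=[n-m,\ov\mu]$ with fixed tail,
without an effective error term, and gave sharp lower bounds for $m\leq 4$.
These bounds are the basis of \cite{Mul}, where it is shown that for
$n\geq 37$ one has $d^\mu\leq n^3$ if and only if $\ell(\mu)\leq 3$, the
smaller $n$ being settled by computer.

For general $m$ the best bounds known to us are as follows. A.~Kleshchev,
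L.~Morotti and P.~H.~Tiep \cite[Thm.A]{KMT} show that
$d^\mu\geq p^m\binom{n/p}{m}$ for odd $p$, $m\geq 4$ and $n\geq p(m-2)$.
A.~Kleshchev, M.~Larsen and P.~H.~Tiep \cite[Thm.C]{KLT} show that
$d^\mu\geq\binom{\fl{n/2}}{m}$ for odd $p$. Both results have variants for
$p=2$, and neither involves the factor $d^{\ov\mu}$. For large levels,
improving on \cite[Thm.5.1]{GLT}, it is shown in \cite[Thms.B, C]{KMT} that
$d^\mu\geq 2^{n-\mu_1}$ for $p=2$, and that $d^\mu\geq 2\cdot 3^{(t-2)/3}$ for
odd $p$, with a parameter $t$ between $\ell(\mu)$ and $n$.

\absb
Our first main result, given in \ref{main}, says that for all $p$ and all
$n\geq 2m$
$$ f_m(n)\cdot d^{\ov\mu}\leq d^{[n-m,\ov\mu]}\leq\tbinom nm\cdot d^{\ov\mu},
\quad\text{where}\quad
f_m(n):=\tbinom nm-2\tbinom n{m-1}+\tbinom n{m-2}. $$
For $m\leq 4$ the $f_m$ are the polynomials of James and M\"uller. For every
$p$ and $m$ the lower bound is attained for infinitely many $n$. It follows
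that James's asymptotic formula holds uniformly in $p$ and $\ov\mu$ as soon as
$m/n\to 0$. The proof uses leading terms of polytabloids, as in the standard
basis theorem, but pairs polytabloids adapted to two opposite orderings of the
letters.

\absb
Our second main result, given in \ref{gap}, covers all higher levels at once.
Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, and let
$$ g_2(n):=2^{\fl{(n-1)/2}}\quad\text{and}\quad
   g_p(n):=F_{n-1}\ \text{ for odd }p. $$
Then for $n\geq 7$ and $\ell(\mu)\geq m$ we have
$d^\mu\geq\min\{f_m(n),g_p(n)\}$. The second term is attained for $p=2$ and
$p=5$. As in \cite{Mul,GLT,KMT} we argue by induction using the modular
branching rule, the additional ingredient being the analysis in \ref{two} of
partitions with two normal nodes.

From this we deduce in \ref{class} that, for $k\geq 4$ and all $p$,
$$ d^\mu\leq n^k\iff\ell(\mu)\leq k,\qquad\text{whenever}\quad
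   n\geq(k+1)!+\tfrac12(k+1)(k+4). $$
For no $k\geq 4$ can this bound on $n$ be lowered. We also list the exceptions
down to about half of the bound. In contrast to \cite{Mul}, we do not tabulate
the finitely many smaller $n$.

\absb
The above bounds are optimal as bounds uniform in $p$, but they do not give
the minimal degree for given $p$, $n$ and $m$. Our third main result
\ref{exact} does so: for $m\leq\frac n2-1$, the minimal degree at levels
$\geq m$ is attained by a two-part partition or by an exterior power of
$D^{[n-1,1]}$, and hence is given by explicit formulae. We prove this for all
$n\geq 7$ if $p\in\{2,5\}$ or $n\geq 10m$, and for all $p$ and $m$ if
$n\geq n_0$. Here $n_0$ is an absolute constant, which we have not computed.
This leaves a finite question:

{\bf Open problem:} {\it Does \ref{exact} hold with $n_0=7$?}

\section{Background}

We mostly keep the notation of \cite{Mul}, and refer to \cite{JamLN,KleBook}
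for the general theory. We write $X\gg Y$ if $X\geq cY$ for an absolute
constant $c>0$; in particular $c$ does not depend on $p$.

\Abs{Partitions.}\label{part}
Let $\Preg n$ be the set of $p$-regular partitions of $n$, and let
$\cM_n(\geq m):=\{\mu\in\Preg n;\ \ell(\mu)\geq m\}$. We put
$w(\mu):=n-2\ell(\mu)$. We call $\mu$ \emph{thick} if both $\mu$ and $\mu^M$
have at least three parts, and \emph{normalized} if $\mu_1=n-\ell(\mu)$. As
$d^\mu=d^{\mu^M}$, in estimating degrees we may assume $\mu$ to be normalized.

The permutation module $M^\mu$ carries the bilinear form for which the
tabloids are orthonormal. The Specht module $S^\mu\leq M^\mu$ is spanned by
the polytabloids $v_t$, where $t$ runs through the $\mu$-tableaux, and $d^\mu$
is the rank of the form on $S^\mu$. We have $d^\mu=1$ if $\ell(\mu)=0$, and
$d^\mu\geq\max\{2,n-2\}$ otherwise; see \cite[Thm.6]{JamMin}, and the tables
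in \cite{JamLN} for small $n$.

\Abs{Branching.}\label{branch}
The node $(a,b)$ has residue $b-a$ modulo $p$. We list the addable and
removable $i$-nodes of $\mu\in\Preg n$ from top to bottom, and repeatedly
cancel an addable node against a removable one immediately following it. The
surviving removable nodes are \emph{normal}. Let $\eps_i(\mu)$ be their
number, and $\eps(\mu):=\sum_i\eps_i(\mu)$. The lowest normal $i$-node is
\emph{good}. Its removal yields $\te_i\mu\in\Preg{n-1}$, in whose list it
survives as an addable node. The top removable node is always normal, and
$\mu$ is a \emph{Jantzen-Seitz partition} if $\eps(\mu)=1$. Restriction to
$\cS_{n-1}$ is the direct sum of the $i$-restriction functors $e_i$. We use
the following facts; see \cite{KleBook} where no other source is given.

{\bf(B1)} We have $e_iD^\mu\neq 0$ if and only if $\eps_i(\mu)>0$. In this
case $[e_iD^\mu:D^{\te_i\mu}]=\eps_i(\mu)$, and $e_iD^\mu$ is irreducible if
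$\eps_i(\mu)=1$. If $x$ is a normal $i$-node and $\mu\setminus\{x\}$ is
$p$-regular, then $D^{\mu\setminus\{x\}}$ is a constituent of $e_iD^\mu$; see
also \cite{KleDec}.

{\bf(B2)} We have $\eps_i(\mu)=\eps_{-i}(\mu^M)$ and
$(\te_i\mu)^M=\te_{-i}(\mu^M)$.

{\bf(B3)} Let $p$ be odd. On removing the $i$-good node, all other normal
nodes remain normal, $\eps_i$ drops by $1$, each of $\eps_{i\pm1}$ grows by at
most $1$, and the other $\eps_j$ do not change. Indeed, each of the lists for
$i\pm 1$ gains a removable node or loses an addable one.

{\bf(B4)} If $d^\mu>1$ and $\eps(\mu)=\eps_i(\mu)=1$, then
$\eps(\te_i\mu)\geq 2$; see \cite[La.3]{JamMin} and \cite[(5.1)]{Mul}.

{\bf(B5)} For odd $p$ the Serre relations
$2e_ie_{i\pm1}e_i=e_i^2e_{i\pm1}+e_{i\pm1}e_i^2$ hold on Grothendieck groups.

By (B2), removing a good node lowers the level by at most $1$. If $D^\nu$ is
any constituent of the restriction of $D^\mu$ to $\cS_r$, then by the ordinary
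branching rule $\nu$ dominates a partition of $r$ contained in $\mu$. Hence
$\nu$ has at most as many parts as $\mu$, and, applying the same to $\mu^M$,
\begin{equation}\label{mono}
r-\nu_1\leq n-\mu_1,\qquad r-\nu_1^M\leq n-\mu_1^M,\qquad
\ell(\nu)\leq\ell(\mu).
\end{equation}

\Abs{Binomial differences.}\label{binom}
Let $s_m(n)$ and $f_m(n)$ be the coefficients of $x^m$ in $(1+x)^n(1-x)$ and
$(1+x)^n(1-x)^2$, respectively. Let $m\geq 0$ and $w:=n-2m\geq 0$. Then
$s_m(n)=\dim S^{[n-m,m]}$, and direct calculation gives
\begin{equation}\label{fm}
f_m(n)=\binom nm\frac{(w+1)(w+2)-2m}{(w+m+1)(w+m+2)}
      =s_m(n)\frac{(w+1)(w+2)-2m}{(w+1)(w+m+2)},
\end{equation}
$$ f_m(n)-f_{m-1}(n)=
   \binom nm\frac{(w+3)\big((w+1)(w+2)-6m\big)}{(w+m+1)(w+m+2)(w+m+3)}. $$
Thus $f_m(n)>0$ implies $f_j(n)>0$ for $0\leq j\leq m$, and
\begin{equation}\label{incr}
1=f_0(n)\leq f_1(n)\leq\cdots\leq f_m(n)\qquad\text{if }n\geq 3m.
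\end{equation}
From Stirling's formula and \eqref{fm} we get
\begin{equation}\label{stir}
\tbinom nm\gg 2^nn^{-1/2}\quad\text{and}\quad f_m(n)\gg 2^nn^{-3/2}
\qquad\text{if }2\sqrt n\leq w\leq 3\sqrt n.
\end{equation}

\Abs{Walks.}\label{walks}
For $0\leq w\leq h-2$ and $n=2m+w$, let $W_h(n,w)$ be the number of walks from
$0$ to $w$, with $n$ steps $\pm1$, staying in $\{0,\ldots,h-2\}$. Writing
$[x^m]$ for the coefficient of $x^m$, the reflection principle and
$s_j(n)=-s_{n+1-j}(n)$ yield
\begin{equation}\label{refl}
W_h(n,w)=\sum_{j\in\mathbb Z}s_{m+jh}(n)
=[x^m]\,(1+x)^n(1-x)\frac{1-x^{h-w-1}}{1-x^h}.
\end{equation}
Let $b(n,m):=W_{w+2}(n,w)$ count the walks staying between their end points.
Up to conventions, these are the culminating paths of \cite{BMP} and the
bidirectional ballot sequences of \cite{Zhao}. We have
\begin{equation}\label{bf}
b(n,m)=\sum_{j\geq 0}f_{m-j(w+2)}(n)\geq f_m(n),
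\end{equation}
the inequality being trivial if $f_m(n)\leq 0$, and following from \ref{binom}
otherwise. We will also need that
\begin{equation}\label{fib}
b(n,m)\geq F_{n-1}\quad\text{if }w=3,\text{ or if }w=4\text{ and }m\geq 2,
\text{ or if }4\leq w\leq m.
\end{equation}
To see this, let $h:=w+2$. Cramer's rule, applied to the adjacency matrix of
the path on $h-1$ vertices, gives
$$ \sum_{m\geq 0}b(2m+w,m)\,y^m
   =\prod_{1\leq j<h/2}\big(1-4\cos^2(j\pi/h)\,y\big)^{-1}. $$
For $w=3$ this is $(1-3y+y^2)^{-1}$, so that $b(n,m)=F_{n-1}$. For $w\geq 4$
we have $4\cos^2(\pi/h)\geq 3$, hence $b(n+2,m+1)\geq 3\,b(n,m)$, while
$F_{n+1}\leq 3F_{n-1}$. Thus it suffices to note that $b(8,2)=13=F_7$, and that
by \eqref{fm} we have
$f_w(3w)\geq\frac15\binom{3w}w\geq F_{3w-1}$ for $w\geq 4$. The last
inequality reads $99\geq 89$ for $w=4$, and passing from $w$ to $w+1$
multiplies its left side by at least $5$ and its right side by at most $5$.

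\section{An effective form of James's formula}

\Abs{Theorem.}\label{main}
{\it Let $n\geq 2m$ and $\mu=[n-m,\ov\mu]\in\Preg n$. Then}
$$ f_m(n)\cdot d^{\ov\mu}\ \leq\ b(n,m)\cdot d^{\ov\mu}\ \leq\ d^\mu
   \ \leq\ \tbinom nm\cdot d^{\ov\mu}. $$

\Pf
The first inequality is \eqref{bf}. For an $m$-subset $A$ of $\{1,\ldots,n\}$
let $M_A\leq M^\mu$ be spanned by the tabloids whose first row is the
complement $A^c$. Then $M^\mu$ is the orthogonal sum of the $M_A$, and each
$M_A$ is an isometric copy of $M^{\ov\mu}$ on the letters $A$. Let
$S_A\leq M_A$ be the copy of $S^{\ov\mu}$. The $M_A$-component of a
$\mu$-polytabloid is zero or, up to sign, a $\ov\mu$-polytabloid. Hence
$S^\mu\leq\bigoplus_AS_A$, which gives the last inequality.

To $A$ we attach the walk which goes down precisely at the steps in $A$. We
call $A$ \emph{balanced} if this walk stays between $0$ and $n-2m$, so that
there are $b(n,m)$ balanced sets. If $A$ is balanced, then every initial and
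every final segment of $\{1,\ldots,n\}$ has at most half of its elements in
$A$. Hence there are injections $\varphi,\psi\colon A\to A^c$ such that
$\varphi(a)<a<\psi(a)$ for all $a\in A$.

Let $t$ be a $\ov\mu$-tableau on the balanced set $A$. We extend it to a
$\mu$-tableau $t^-$ by putting $\varphi(\min C)$ on top of each column $C$ of
$t$, and completing the first row with the rest of $A^c$. We define $t^+$
similarly, using $\psi(\max C)$. Let $\sigma(A):=\sum_{a\in A}a$. The column
permutations of $t^-$ fixing its first row contribute $v_t\in S_A$ to
$v_{t^-}$. Any other column permutation replaces some elements of $A$ by
smaller ones. Arguing likewise for $t^+$ we get
$$ v_{t^-}\in v_t+\sum_{\sigma(B)<\sigma(A)}M_B,\qquad
   v_{t^+}\in v_t+\sum_{\sigma(B)>\sigma(A)}M_B. $$
Thus, if $t$ and $u$ are $\ov\mu$-tableaux on balanced sets $A$ and $A'$,
respectively, where $\sigma(A)\leq\sigma(A')$, then
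$$ \langle v_{t^-},v_{u^+}\rangle=
\begin{cases}\langle v_t,v_u\rangle,&\text{if }A=A',\\
0,&\text{if }A\neq A'.\end{cases} $$
Ordering the balanced sets by $\sigma$, the matrix of all
$\langle v_{t^-},v_{u^+}\rangle$ is block triangular, with $b(n,m)$ diagonal
blocks of rank $d^{\ov\mu}$. So its rank is at least $b(n,m)\,d^{\ov\mu}$. As
all vectors involved lie in $S^\mu$, its rank is at most $d^\mu$.
\QED

\Abs{Corollary.}\label{cor}
{\it Let $\mu=[n-m,\ov\mu]\in\Preg n$ with $d^{\ov\mu}>1$, and let
$w:=n-2m$. If $w>m$ or $w\geq 2\sqrt n$, then
$d^\mu\geq s_m(n)\geq d^{[n-m,m]}$.}

\Pf
We have $m\geq 3$ and $d^{\ov\mu}\geq\max\{2,m-2\}$. We show that
$r\cdot d^{\ov\mu}\geq 1$, where $r:=f_m(n)/s_m(n)$ is given by \eqref{fm}.
Let first $w>m$. For $m\in\{3,4\}$ we have $(w+1)(w+2)\geq m(w+5)$, which says
that $r\geq\frac12$. For $m\geq 5$ we use
$r\geq\frac{w^2+w+4}{(w+1)(2w+1)}\geq\frac13$. If $2\sqrt n\leq w\leq m$, then
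$w\geq 12$ and $2m\leq w^2/4$, hence
$r\geq\frac34\cdot\frac{w+2}{2m+2}\geq\frac1{m-2}$.
\QED

The same idea applies to a short third row:

\Abs{Proposition.}\label{third}
{\it Let $p$ be odd, $a\geq b\geq 2$ and $n=a+b+1$. Then
$d^{[a,b,1]}\geq(n-4)\cdot d^{[a-2,b-2]}$.}

\Pf
Let $3\leq j\leq n-2$, and let $t$ be an $[a-2,b-2]$-tableau on
$\{3,\ldots,n-2\}\setminus\{j\}$. Let $t^-$ consist of the columns $(1,2,j)$
and $(n-1,n)$ followed by $t$, and let $t^+$ consist of the columns
$(n-1,n,j)$ and $(1,2)$ followed by $t$. Let $u$ be another such tableau,
belonging to $j'$. The third row of a tabloid in $v_{t^-}$ contains $1$, $2$
or $j$, while that of a tabloid in $v_{u^+}$ contains $n-1$, $n$ or $j'$. So
$\langle v_{t^-},v_{u^+}\rangle$ vanishes for $j\neq j'$, and equals
$4\langle v_t,v_u\rangle$ for $j=j'$. This gives a block diagonal matrix of
the asserted rank.
\QED

\section{Two-part partitions and hooks}

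We turn to the partitions with $d^{\ov\mu}=1$. The degrees for two-part
partitions are known, see \cite{Erd} and \cite[Cor.9.3]{Spe}; we include a
derivation of the form we need. For $a=\sum_{t\geq 0}a_tp^t$, written to base
$p$, let $J_a$ be the set of $j\geq 0$ whose digits fulfill
$j_t\leq p-1-a_t$ for all $t$, and let
$$ G_a(x):=\prod_{t\geq 0}\frac{1-x^{(p-a_t)p^t}}{1-x^{p^{t+1}}}
   =(1-x)\sum_{j\in J_a}x^j. $$

\Abs{Proposition.}\label{formula}
{\it Let $[n-m,m]$ be $p$-regular and $a:=n-2m+1$. Then}
$$ d^{[n-m,m]}=[x^m]\,(1+x)^n(1-x)G_a(x)=\sum_{j\in J_a}f_{m-j}(n). $$

\Pf
For $c\geq 1$ let $T_c(x):=\prod(1+x^{c_tp^t})$, the product running over the
non-zero digits of $c$ other than the leading one. By \cite[Thm.24.15]{JamLN}
we have $[S^{[n-j,j]}:D^{[n-i,i]}]=[x^{j-i}]\,T_{n-2i+1}$. Hence
$$ (1+x)^n(1-x)\equiv\sum_{i\leq m}d^{[n-i,i]}x^iT_{n-2i+1}(x)
   \pmod{x^{m+1}}. $$
So it suffices to show that $[x^k]\,G_aT_c=0$ whenever $a\geq 0$, $k\geq 1$
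and $c=a+2k$. We use induction on $k$. If $c<p$, then $T_c=1$ and $k<p-a$, and
we are done. Otherwise
$$ G_a(x)T_c(x)=\frac{P(x)}{1-x^p}\cdot G_{\fl{a/p}}(x^p)\,T_{\fl{c/p}}(x^p), $$
where $P(x):=(1-x^{p-a_0})(1+x^{c_0})$, the second factor being omitted if
$c_0=0$. Only the terms of $P$ with exponent congruent to $k$ modulo $p$
matter. If $p\mid k$, then $c_0=a_0$, these terms sum to $1-x^p$, and
induction applies to $k/p$. If $p\nmid k$, then the exponents $0$ and
$p-a_0+c_0\equiv 2k$ do not matter. Moreover, $p-a_0\equiv k$ if and only if
$c_0\equiv k$, and then the two corresponding terms cancel.
\QED

\Abs{Special cases.}\label{special}
Let $w:=n-2m$ and $d:=d^{[n-m,m]}$.

{\bf a)} If $p^r$ divides $w+2$, then $J_{w+1}$ consists of multiples of
$p^r$. Thus $d=f_m(n)$ if moreover $p^r>m$. Hence, for any $p$ and $m$, the
lower bound in \ref{main} is attained for infinitely many $n$. If $p\mid w+2$
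and $n\geq 3m$, then \eqref{incr} gives $d\leq f_m(n)+s_{m-2}(n)$.

{\bf b)} We compare with \eqref{refl}. For $p\geq 5$ and $w\leq p-2$ we get
$d=W_p(n,w)$. For $p=3$ we get $d=W_9(n,w)$ if $w\in\{2,5,6,7\}$, and
$d=W_9(n,3)-W_9(n,7)$ if $w=3$.

{\bf c)} For $p=5$ and $w\in\{0,3\}$, counting walks gives $d=F_{n-1}$; these
are Fibonacci representations \cite{Ryb}. For $p=2$ and $w\in\{1,2\}$ we have
the basic spin representation, and $d=2^{\fl{(n-1)/2}}$; see
\cite[(5.5)]{Mul}.

We let $w_2:=1$, $w_3:=2$, and $w_p:=0$ for $p\geq 5$. A two-part partition
with $w<w_p$ is singular if $p=2$, and labels the sign representation if $p=3$.

\Abs{Proposition.}\label{twolevel}
{\it Let $n\geq 2m+2$ and $m\leq l\leq(n-w_p)/2$. Then
$[n-l,l]\in\cM_n(\geq m)$.}

\Pf
We may assume $p$ odd. Let $u:=2$ if $p=3$, and $u:=1$ otherwise. For
$l\geq 1$ we pass from $[l+u,l]$ to $[l+u-1,l-1]$ by removing the good node
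$(2,l)$ and then the good node $(1,l+u)$. By (B2), the Mullineux image
successively loses nodes of residues $2-l$ and $1-l-u$. As $p\nmid u$, these
do not both lie in its first row. By induction, $[l+u,l]^M$ has at least $l$
nodes below its first row. By (B1) and \eqref{mono} the same holds for
$[c,l]^M$ whenever $c\geq l+u$. Only $[l,l]$ for $p\geq 5$ remains, and here
$\ell([l,l])\geq\ell([l,l-1])=l-1\geq m$.
\QED

\Abs{Hooks.}\label{hooks}
Let $p$ be odd and $n\geq 2m+2$. Let $\delta:=1$ if $p\mid n$, and $\delta:=0$
otherwise. Let $\eta_m:=[n-m,[m]^M]$, the $p$-regularisation of $[n-m,1^m]$.
By \cite{Pee}, see also \cite[Thm.24.1]{JamLN}, the exterior power
$\Lambda^m:=\Lambda^m(D^{[n-1,1]})$ is irreducible, and the constituents of
$S^{[n-m,1^m]}$ are $\Lambda^m$ and, if $\delta=1$ and $m\geq 1$, also
$\Lambda^{m-1}$. One of them is $D^{\eta_m}$, by \cite[6.3.50]{JamKer}. Thus
by induction on $m$
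$$ D^{\eta_m}\cong\Lambda^m\quad\text{and}\quad
   d^{\eta_m}=\tbinom{n-1-\delta}{m}. $$
Moreover, $\ell(\eta_m)=m$: Let $E$ be generated by $m$ disjoint
transpositions. Its fixed space on $D^{[n-1,1]}$ has dimension at least
$n-2-m\geq m$, so $E$ fixes a non-zero vector of $\Lambda^m$. Hence the sign
character of $E$ occurs in $D^\nu$, and so in $M^\nu$, where $\nu:=\eta_m^M$.
Thus some $\nu$-tabloid is fixed by none of the $m$ transpositions, which
forces $n-\nu_1\geq m$.

\section{Restricting twice}

In this section $p$ is odd.

\Abs{Proposition.}\label{two}
{\it Let $\mu\in\Preg n$ with $\ell(\mu)\geq 2$ and $\eps(\mu)=2$. Assume that
$\lb:=\te_i\mu$ is a Jantzen-Seitz partition, whose normal node has residue
$j$.

{\bf a)} If $j\neq i$, then $\eps_j(\mu)=1$ and $\eps(\te_j\mu)\geq 2$. If
moreover $\mu$ is thick, then $\eps(\te_j\mu)\geq 3$.

{\bf b)} If $j=i$, then $d^\mu\geq 3d^\lb$. Moreover, for either sign
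$\rho_\pm:=\te_{i\pm1}\te_i\lb$ is defined, and $e_iD^\mu$ has a constituent
$D^{\nu_\pm}$ such that $D^{\rho_\pm}$ is a constituent of
$e_ie_{i\pm1}D^{\nu_\pm}$.}

\Pf
Let $\lb$ have $s$ distinct parts, with multiplicities $a_1,\ldots,a_s<p$. Let
$x_1,\ldots,x_s$ be its removable and $y_1,\ldots,y_{s+1}$ its addable nodes,
all from top to bottom. The residue of $y_t$ exceeds that of $x_t$ by $a_t$.
Let $\mu=\lb\cup\{y\}$. By (B3) the normal nodes of $\mu$ are $y$ and $x_1$,
of residues $i$ and $j$.

{\bf a)} Assume first that $\mu$ is not thick. By (B2) we may let $\mu=[a,b]$,
where $a>b\geq 2$ and both removable nodes are good. Now $[a,b-1]$ is
Jantzen-Seitz only if $a-b\equiv-3\pmod p$, and $[a-1,b]$ only if $a-b=1$ or
$a-b\equiv-1\pmod p$. As $p$ is odd, these conditions exclude each other.

Now let $\mu$ be thick. We show that
$\eps_{j+1}(\te_j\mu)>\eps_{j+1}(\mu)$. Applying this to $\mu^M$ gives the
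same for $j-1$, and then $\eps(\te_j\mu)\geq 3$ by (B3).

In $\lb$, each $x_{t+1}$ is cancelled against one of $y_1,\ldots,y_t$, hence
by induction against $y_t$. Thus $x_{t+1}$ and $y_t$ have the same residue,
and since $y$ survives we have $y\in\{y_s,y_{s+1}\}$.

If $a_1\geq 2$, let $z$ be the node directly above $x_1$. If $a_1=1$, then
$s\geq 2$ since $\mu$ has at least three parts, and we let $z:=x_2$. In both
cases $z$ is a removable $(j+1)$-node of $\lb\setminus\{x_1\}$. In the first
case, the only addable node of $\lb\setminus\{x_1\}$ in a row not below $z$ is
$y_1$, of residue $j+a_1$. In the second case, such nodes are among $x_1$ and
$y_2$, of residues $j$ and $j+1+a_2$. None of these has residue $j+1$.

Assume that $z$ is not normal in $\te_j\mu=(\lb\setminus\{x_1\})\cup\{y\}$.
Then adding $y$ has made $z$ non-removable, or has created an addable
$(j+1)$-node in a row above $z$. So $y$ is adjacent to a $(j+1)$-node. Since
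$y$ does not have residue $j$, it has residue $j+2$ and lies in a row not
below $z$. If $a_1\geq 2$, this forces $y=y_1$, hence $s=1$ and $a_1=2$. If
$a_1=1$, it forces $y=y_2$, hence $s=2$ and $a_2=1$. Either way $\mu$ has two
parts, a contradiction. So $z$ is normal in $\te_j\mu$. As $z$ is not normal
in $\mu$, the claim follows from (B3).

{\bf b)} We have $\ell(\lb)\geq 1$. By (B3) and (B4), $\te_i\lb$ has precisely
two normal nodes, of residues $i\pm1$. Hence $\rho_\pm$ is defined, and
$d^\lb=d^{\rho_+}+d^{\rho_-}$ by (B1). Since $[e_iD^\mu:D^\lb]=2$, we have
$[e_{i\pm1}e_i^2D^\mu:D^{\rho_\pm}]\geq 2$. Since $e_{i\pm1}D^\mu=0$, from
(B5) we get $[e_ie_{i\pm1}e_iD^\mu:D^{\rho_\pm}]\geq 1$. This yields
$\nu_\pm$. It also shows that both $D^{\rho_+}$ and $D^{\rho_-}$ occur at
least three times in the restriction of $D^\mu$ to $\cS_{n-3}$.
\QED

\Abs{Proposition.}\label{double}
{\it Let $\mu\in\Preg n$ be thick. Then the restriction of $D^\mu$ to
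$\cS_{n-1}$ has a constituent $D^\nu$ such that
$$ \frac{d^\mu}{\eps(\mu)}\geq 2\cdot\frac{d^\nu}{\eps(\nu)}, $$
and such that some restriction of $D^\nu$ has a constituent $D^\rho$, where
$\rho$ arises from $\mu$ by successively removing at most three good nodes. In
particular $w(\nu)\leq w(\mu)+5$.}

\Pf
It suffices to find constituents $D^{\nu_1},\ldots,D^{\nu_r}$, counted with
multiplicity and having the second property, such that
$\sum_t\eps(\nu_t)\geq 2\eps(\mu)$. Indeed, as $d^\mu\geq\sum_td^{\nu_t}$, we
may then take the one minimizing $d^{\nu_t}/\eps(\nu_t)$.

We take each $\te_i\mu$ with multiplicity $\eps_i(\mu)$, and $\rho=\nu$. This
suffices by (B4) if $\eps(\mu)=1$, and by (B3) if $\eps(\mu)\geq 3$. For
$\eps(\mu)=2$ it suffices if no $\te_i\mu$ is Jantzen-Seitz, and in case
\ref{two}(a). In case \ref{two}(b) we add $\nu_+$ and $\nu_-$, only once if
they coincide. As $\eps_{i\pm1}(\nu_\pm)\geq 1$, they differ from $\lb$ and
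contribute at least $2$, so that the sum is at least $4$.

Finally, $\ell(\nu)\geq\ell(\rho)\geq\ell(\mu)-3$ by \ref{branch}.
\QED

\section{Degree bounds}

\Abs{Proposition.}\label{high}
{\it Let $n\geq 7$ and $\mu\in\Preg n$ with $\ell(\mu)\geq n/3$. Then
$d^\mu\geq g_p(n)$.}

\Pf
Let $\mu$ be normalized, $l:=\ell(\mu)$ and $w:=w(\mu)\leq l$. If $w\geq 3$,
then $d^\mu\geq F_{n-1}\geq g_p(n)$ by \ref{main} and \eqref{fib}. If
$w\leq 2$ and $p=2$, then $d^\mu\geq 2^l\geq g_2(n)$ by \cite[Thm.C]{KMT}. For
odd $p$ we prove the following by induction on $n\geq 7$:

\begin{center}\it
If $w(\mu)\leq 3$ then $d^\mu\geq F_{n-1}$, and if moreover $\eps(\mu)\geq 2$
then $d^\mu\geq F_n$.
\end{center}

Let $n=7$, so that $\ell(\mu)\geq 2$. By the known decomposition matrices of
$\cS_7$, up to sign the only such $\mu$ with $d^\mu<13=F_7$ are $[5,2]$ for
$p=5$, of degree $8=F_6$, and $[5,1^2]$ for $p=7$, of degree $10$. Both are
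Jantzen-Seitz. For $n\geq 8$ there are two cases:

{\bf i)} Let $w(\mu)\leq 2$. Then induction applies to all $\te_i\mu$. If
$\eps(\mu)=1$, then $d^\mu\geq F_{n-1}$ by (B4). Let $\eps(\mu)\geq 2$. If
some $\te_i\mu$ is not Jantzen-Seitz, then $d^\mu\geq F_{n-1}+F_{n-2}=F_n$ by
(B1). Otherwise $\eps(\mu)=2$ by (B3), we are in case \ref{two}(b), and
$d^\mu\geq 3F_{n-2}\geq F_n$.

{\bf ii)} Let $w(\mu)=3$, so that $n=2l+3$ with $l\geq 3$, and let $\mu$ be
normalized. By \ref{main} and \eqref{fib} we have
$d^\mu\geq F_{n-1}d^{\ov\mu}$. As $2F_{n-1}\geq F_n$, we may assume that
$d^{\ov\mu}=1$ and $\eps(\mu)\geq 2$. If $\mu=\eta_l$, then
$d^\mu\geq\binom{2l+1}l\geq F_{2l+3}$; this reads $35\geq 34$ for $l=3$, and
the binomial coefficient at least triples in each step. If $\mu=[l+3,l]$, then
by (B1)
$$ d^\mu\geq d^{[l+2,l]}+d^{[l+3,l-1]}\geq F_{n-1}+F_{n-2}=F_n. $$
Here the first summand is bounded by induction, since $[l+2,l]$ is not
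Jantzen-Seitz and has level $l$ by \ref{twolevel}. The second one is bounded
by \ref{main} and \eqref{fib}.
\QED

\Abs{Theorem.}\label{gap}
{\it Let $n\geq 7$ and $\mu\in\cM_n(\geq m)$. Then
$d^\mu\geq\min\{f_m(n),g_p(n)\}$. If $n\geq 10m$, then
$\binom nm\leq g_p(n)$, and thus $d^\mu\geq f_m(n)$.}

\Pf
If $l:=\ell(\mu)<n/3$, then $d^\mu\geq f_l(n)\geq f_m(n)$ by \ref{main} and
\eqref{incr}. Otherwise \ref{high} applies. Let $H$ be the binary entropy
function, so that $H(\frac1{10})<\frac12$. For $n\geq 10m\geq 10$ the standard
Stirling estimate gives
$$ \tbinom nm\leq\sqrt{\tfrac{n}{2\pi m(n-m)}}\cdot 2^{nH(m/n)}
   \leq 2^{n/2-1}\leq g_p(n). $$
Since $f_m(n)\leq\binom nm$ by \eqref{fm}, the last assertion follows.
\QED

\Abs{Remark.}
Both terms of the minimum are attained, by \ref{special}(a) and (c). As
$H(\frac19)>\frac12$, the basic spin representations show that $10$ cannot be
replaced by $9$. The initial values $55$ and $89$ of the test function found
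by computer in \cite[(6.2)]{Mul} are $F_{10}$ and $F_{11}$.

\section{Minimal degrees}

It remains to compare partitions of level close to or beyond $n/2$ with
two-part partitions, for each prime separately.

\Abs{A comparison function.}\label{omega}
Let $p$ be odd. Let $q:=9$ if $p=3$, and $q:=p$ otherwise. Let
$\omega(n):=W_q(n,0)$ for even $n$, and $\omega(n):=W_q(n,1)=\omega(n+1)$ for
odd $n$. Then $\omega(2k)$ is the squared norm of a column of $A^k$, where $A$
is the adjacency matrix of a path, so that $\|A\|\leq 2$. Moreover,
$\omega(2k)$ is at most the Catalan number $C_k$. Hence
\begin{equation}\label{om}
\omega(n)\leq 2^{n-r+1}\omega(r)\ \text{ for }r\leq n,\qquad\text{and}\qquad
2^nn^{-3/2}\gg C_{\lceil n/2\rceil}\geq\omega(n).
\end{equation}

\Abs{Proposition.}\label{twolow}
{\it Let $p$ be odd and $w_p\leq w:=n-2l\leq 3\sqrt n$. Then
$d^{[n-l,l]}\gg\omega(n)$.}

\Pf
For $p=3$ the cases $w\in\{3,4\}$ follow from the case $w=2$, by
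$d^{[l+w,l]}\geq d^{[l+2,l]}$ and \eqref{om}. In all other cases \ref{main}
and \ref{special}(b) give $d^{[n-l,l]}\geq W_h(n,w)$, where
$h:=\max\{q,w+2\}$. We claim that
$$ \omega(n+2)\cdot W_h(n,w)\leq\omega(n)\cdot W_h(n+2,w). $$
This is the usual path switching argument. Take a walk counted by
$\omega(n+2)$, starting at time $-2$, and a walk counted by $W_h(n,w)$,
starting at time $0$. Their heights have the same parity, and the first walk
is weakly above the second at time $0$ and weakly below it at time $n$. So
they meet, and we exchange their parts after the first meeting. Up to that
time the second walk has stayed weakly below the first. Hence we get a pair
counted by the right-hand side, and this map is injective.

Thus, for fixed $w$, the ratio $W_h(n,w)/\omega(n)$ is smallest at the least
admissible value $n=n_w$. There it is at least
$b(n_w,\frac{n_w-w}2)/C_{\lceil n_w/2\rceil}$, a positive number depending on
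$w$ only. For large $w$ we have $2\sqrt{n_w}\leq w\leq 3\sqrt{n_w}$. So by
\eqref{bf}, \eqref{stir} and \eqref{om} these numbers are bounded away from
$0$.
\QED

\Abs{Proposition.}\label{thick}
{\it There is an absolute constant $n_0$ such that $d^\mu\geq 16\,\omega(n)$
for all odd $p$, all $n\geq n_0$, and all thick $\mu\in\Preg n$ with
$w(\mu)<2\sqrt n$.}

\Pf
Let $n_1$ be a large absolute constant, on which the implied constants below
do not depend, and let $n\geq n_1$. Starting with $\kappa:=\mu$, we repeatedly
replace $\kappa\in\Preg r$ by the partition $\nu$ provided by \ref{double}, as
long as $r>n_1$, $w(\kappa)<2\sqrt r$, and $\nu$ is thick. We end up with a
thick $\kappa\in\Preg r$, where $r\geq n_1$, such that
\begin{equation}\label{chain}
d^\mu\geq 2^{n-r}\cdot\frac{d^\kappa}{\eps(\kappa)}\qquad\text{and}\qquad
w(\kappa)<2\sqrt{r+1}+5\leq 3\sqrt r.
\end{equation}
Assume that $r>n_1$. We show that $d^\kappa\gg r\,\omega(r)$, according to the
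reason for stopping:

{\bf i)} Let $w(\kappa)\geq 2\sqrt r$. We may assume $\kappa$ normalized, and
$l:=\ell(\kappa)\gg r$. As $\kappa$ is thick, either $\kappa=\eta_l$ and
$d^\kappa\geq\binom{r-2}l$, or $d^\kappa\geq(l-2)f_l(r)$ by \ref{main}. In
both cases $d^\kappa\gg 2^rr^{-1/2}\gg r\,\omega(r)$, by \eqref{stir} and
\eqref{om}.

{\bf ii)} Let $w(\kappa)<2\sqrt r$, and let $\nu$ not be thick. Applying the
Mullineux map if necessary, we may assume that $\nu$ has at most two parts.
Then so has the partition $\rho$ in \ref{double}. Hence the chain of good node
removals from $\kappa$ to $\rho$ contains a step from some $[a,b,1]$ to
$[a,b]$, where $a+b\geq r-3$. From $a\leq\kappa_1<\frac r2+\sqrt r$ we get
$a-b<2\sqrt r+3$. From $\ell([a,b])\geq\ell(\kappa)-3>0$ we get
$a-b\geq w_p$. As $r$ is large, \ref{third}, \ref{twolow} and \eqref{om} yield
$$ d^\kappa\geq d^{[a,b,1]}\geq(r-6)\,d^{[a-2,b-2]}\gg r\,\omega(r). $$

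Since $\kappa$ has at most $\sqrt{2r}$ removable nodes, \eqref{chain} and
\eqref{om} now give $d^\mu\gg\sqrt{n_1}\cdot\omega(n)$. We fix $n_1$ so large
that this implies $d^\mu\geq 16\,\omega(n)$.

Finally, if $r=n_1$, then $d^\kappa\geq\eps(\kappa)$ gives
$d^\mu\geq 2^{n-n_1}$. By \eqref{om} this is at least $16\,\omega(n)$ for all
$n$ beyond an absolute constant.
\QED

\Abs{Theorem.}\label{exact}
{\it Let $n\geq\max\{7,2m+2\}$, and assume that $n\geq n_0$, or $n\geq 10m$,
or $p\in\{2,5\}$. Then $\min\{d^\mu;\ \mu\in\cM_n(\geq m)\}$ is the least of
the numbers
$$ d^{[n-l,l]}=\sum_{j\in J_{n-2l+1}}f_{l-j}(n),\qquad\text{where }
   m\leq l\leq\frac{n-w_p}2, $$
and, if $p$ is odd, $d^{\eta_m}=\binom{n-1-\delta}m$.}

\Pf
Let $\Delta$ be the least of these numbers. By \ref{twolevel} and \ref{hooks}
it is a degree occurring in $\cM_n(\geq m)$. Let $\mu\in\cM_n(\geq m)$ be
normalized, $l:=\ell(\mu)$ and $w:=w(\mu)$. We show that $d^\mu\geq\Delta$.

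{\bf a)} Let $w>l$ or $w\geq 2\sqrt n$; in particular $w\geq 3$. If
$d^{\ov\mu}>1$, then $d^\mu\geq d^{[n-l,l]}$ by \ref{cor}. Otherwise
$\mu=[n-l,l]$, or $p$ is odd and $\mu=\eta_l$, where
$d^{\eta_l}\geq d^{\eta_m}$.

{\bf b)} Let $w\leq l$ and $w<2\sqrt n$. Then $d^\mu\geq g_p(n)$ by
\ref{high}. If $n\geq 10m$, then $g_p(n)\geq\binom nm\geq\Delta$ by \ref{gap}.
If $p\in\{2,5\}$, then $g_p(n)$ is one of the listed numbers, by
\ref{special}(c).

So let $p$ be odd and $n\geq n_0$. If $\mu$ is not thick, then $\mu$ or
$\mu^M$ equals $[n-l',l']$ for some $l'\geq l$. As $l>0$ we have
$n-2l'\geq w_p$, so $d^\mu$ is one of the listed numbers. If $\mu$ is thick,
then $d^\mu\geq 16\,\omega(n)$ by \ref{thick}, and we use \ref{special}(b).
For $p\geq 5$ the number $\omega(n)$ is listed. For $p=3$, taking
$u\in\{2,3\}$ of the parity of $n$, we get
$\Delta\leq W_9(n,u)\leq\omega(n+u)\leq 16\,\omega(n)$ from \eqref{om}.
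\QED

\section{Low-degree representations}

\Abs{Theorem.}\label{class}
{\it Let $k\geq 4$, $m:=k+1$ and $a:=\frac12m(m+3)$, and let $\mu\in\Preg n$.

{\bf a)} Let $n\geq\frac12m!+a$. Then $d^\mu\leq n^k$ if and only if
$\ell(\mu)\leq k$, or one of the following holds:

\hspace*{1em}{\bf i)} $[n-m,m]\in\{\mu,\mu^M\}$ and
$\sum_{j\in J_{n-2m+1}}f_{m-j}(n)\leq n^k$;

\hspace*{1em}{\bf ii)} $p$ is odd, $\eta_m\in\{\mu,\mu^M\}$ and
$\binom{n-1-\delta}m\leq n^k$.

{\bf b)} Let $n\geq m!+a$. Then $d^\mu\leq n^k$ if and only if
$\ell(\mu)\leq k$.

{\bf c)} For $n=m!+a-1$ the equivalence in (b) fails, for every prime $p$
dividing $n-2m+2$.}

\Pf
If $l:=\ell(\mu)\leq k$, then $d^\mu\leq\binom nl\,l!\leq n^k$ by \ref{main}.
Next, by \eqref{fm},
$$ m!\,f_m(n)=n(n-1)\cdots(n-m+3)\cdot\big(n^2-(4m-3)n+4m^2-8m+2\big). $$
The quadratic factor has discriminant $8m+1$ and positive roots. So $m!\,f_m$
is monic, and its roots are non-negative with sum $a$. Let $c\leq a^2/2$ be
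their second elementary symmetric function. Then for $n\geq a$ we have
\begin{equation}\label{bonf}
n^k(n-a)<m!\,f_m(n)\leq n^k(n-a)+c\,n^{k-1}.
\end{equation}

{\bf a)} Replacing $m$ by $m+1$ increases $a$ by $m+2$. Hence \eqref{bonf}
gives
$$ f_{m+1}(n)>n^k\cdot\frac{n(n-a-m-2)}{(m+1)!}
   \geq n^k\cdot\frac{\frac12m!-m-2}{2(m+1)}>n^k. $$
Moreover, $n\geq 5k^2\geq 80$ implies
$k\log_2n\leq\frac12\sqrt n\,(\sqrt n-1)<\frac n2-1$, so that $g_p(n)>n^k$.
Thus by \ref{gap} we have $d^\mu>n^k$ whenever $\ell(\mu)>m$. If $\mu$ is
normalized of level $m$ and $d^{\ov\mu}\geq 2$, then
$d^\mu\geq 2f_m(n)>n^k$ by \ref{main} and \eqref{bonf}. This leaves $[n-m,m]$
and $\eta_m$, whose degrees are given in \ref{formula} and \ref{hooks}.

{\bf b)} Here $f_m(n)>n^k$ by \eqref{bonf}, which by \ref{main} excludes (i)
and (ii).

{\bf c)} The partition $[n-m,m]$ has level $m$ by \ref{twolevel}. By
\ref{special}(a) and \eqref{bonf},
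$$ m!\,d^{[n-m,m]}\leq(m!-1)\,n^k+\big(c+m(m-1)\big)\,n^{k-1}. $$
So it suffices that $c+m(m-1)\leq n$. For $m=5$ we have $c=115$ and $n=139$.
For $m\geq 6$ we have $\frac12a^2+m(m-1)\leq m!$.
\QED

\Abs{Representations of degree at most $n^4$.}
For $k=4,5,6$ the bound in \ref{class}(b) is $140$, $747$, $5075$,
respectively. We make the case $k=4$ explicit. By \ref{formula}, the degree of
$[n-5,5]$ lies between $f_5(n)$ and $f_5(n)+s_3(n)$ if $p\mid n-8$, and
between $f_5(n)+f_4(n)$ and $s_5(n)$ otherwise. Evaluating these polynomials,
for $n\geq 80$ and any $p$ the partitions with $d^\mu\leq n^4$ are, up to the
Mullineux map, the following:
$$ \begin{array}{|l|l|}\hline
\mu & n\\ \hline\hline
\mu_1\geq n-4 & \text{all }n\\
{}[n-5,5] & n\leq 134,\text{ or }n\leq 139\text{ and }p\mid n-8\\
\eta_5\ \ (p\text{ odd}) & n\leq 134,\text{ or }n\leq 138\text{ and }p\mid n\\
\hline\end{array} $$

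\end{document}
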